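\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cla}[teo]{Claim}
\newtheorem{con}[teo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{Q}[teo]{Question}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\SCH}{\mathsf{SCH}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\crit}{crit}

\title{An almost cardinal correct inner model can\\
elementarily embed into the universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
\begin{quote}
Goldberg and Thei proved that an inner model with the correct cardinals admits no nontrivial elementary embedding into $V$. We show that, granting large cardinals, the obstruction lies entirely at successors of limit cardinals: there can be a nontrivial $j:M\rightarrow V$ with $(\theta^+)^M=\theta^+$ for every successor cardinal $\theta$. An inner model with this property can also embed nontrivially into itself. In the same setting, the successors of a class of cardinals of countable cofinality can be preserved if and only if the class is nonstationary.
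\end{quote}

\section{Introduction}

By Kunen's theorem \cite{Ku}, the identity is the only elementary embedding of $V$ into $V$. Once the domain is allowed to be a proper inner model, nontrivial embeddings $j:M\rightarrow V$ become possible, as Vickers and Welch \cite{VW} showed. One expects such an $M$ to be far from $V$. The basic example of an embedding that its domain cannot see is a nontrivial $j:L\rightarrow L$, and in its presence $L$ gets the successor of every infinite cardinal wrong.

Caicedo \cite{Ca} suggested measuring this distance by cardinals. He called an elementary embedding between inner models \emph{cardinal preserving} if both models have the same cardinals as $V$.

\begin{Q}[Caicedo]\label{question}
Is there a nontrivial cardinal preserving embedding $j:M\rightarrow N$?
\end{Q}

The results so far are negative. Caicedo excluded the case $N=V$ under $\PFA$. Goldberg \cite[Theorem 6.6]{Go} excluded the case $M=V$ from a proper class of strongly compact cardinals. Hamkins, Kirmayer and Perlmutter \cite[Theorem 10]{HKP} excluded embeddings between eventually stationary correct models. Our starting point is the following theorem of $\ZFC$.

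\begin{teo}[Goldberg--Thei, \cite{GT}]\label{GT}
If $j:M\rightarrow V$ is a nontrivial elementary embedding, then $M$ and $V$ do not have the same cardinals.
\end{teo}

Their proof uses the hypothesis at double successors, to rule out fixed points, and at successors of singular cardinals, to compare scales. This leaves open which cardinals $M$ must actually miscompute.

\begin{defin}
An inner model $M$ is \emph{correct at} an infinite cardinal $\theta$ if $(\theta^+)^M=\theta^+$.
\end{defin}

We prove that $M$ can be correct everywhere except at certain limit cardinals. Below, $\Omega$ is a supercompact cardinal and the role of the universe is played by $V_\Omega$. With all its subsets as classes, $V_\Omega$ is a model of Kelley--Morse set theory. An \emph{inner model of} $V_\Omega$ is a transitive model of $\ZFC$ of height $\Omega$.

\begin{teo}\label{A}
Suppose $\kappa_0<\kappa_1$ are extendible and $\Omega>\kappa_1$ is supercompact. Then there are inner models $M$ and $N$ of $V_\Omega$ and nontrivial elementary embeddings
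\[
j:M\rightarrow V_\Omega\qquad\text{and}\qquad k:N\rightarrow N,
\]
with critical points above $\kappa_1$, such that:
\begin{enumerate}
\item $M$ and $N$ are correct at $\aleph_\alpha$ whenever $\alpha<\Omega$ is not of the form $\kappa_0\cdot\xi$. In particular, they are correct at every successor cardinal below $\Omega$.
\item Every successor cardinal below $\Omega$ is a successor cardinal in $M$ and in $N$.
\end{enumerate}
\end{teo}

So the words ``successor cardinal'' in the second sentence of (1) cannot be changed to ``cardinal'' for $M$, by Theorem \ref{GT}, and yet agreement at all successor cardinals yields no Kunen inconsistency at all. If some errors at successor cardinals are tolerated, the errors at limit cardinals can be pushed into any club.

\begin{teo}\label{B}
Suppose $\kappa$ is extendible, $\Omega>\kappa$ is supercompact, and $C\subseteq\Omega$ is club. Then there are an inner model $M$ of $V_\Omega$ and a nontrivial elementary embedding $j:M\rightarrow V_\Omega$ such that $M$ is correct at every infinite cardinal $\theta\in\Omega\setminus C$ that is not the successor of a cardinal of cofinality $\kappa$.
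\end{teo}

At countable cofinality, where the proof of Theorem \ref{GT} takes place, this is best possible.

\begin{teo}\label{C}
Suppose $\Omega$ is a supercompact cardinal above an extendible cardinal, and $S\subseteq\Omega$ is a set of cardinals of countable cofinality. The following are equivalent:
\begin{enumerate}
\item Some inner model of $V_\Omega$ that is correct at every member of $S$ has a nontrivial elementary embedding into $V_\Omega$.
\item $S$ is nonstationary.
\end{enumerate}
\end{teo}

These embeddings fall short of being cardinal preserving. We do not settle Question \ref{question} for arbitrary $M$ and $N$.

No forcing is involved. The range of $j$ is the union of a chain of elementary substructures, each an end-extension of the earlier ones. Obtaining end-extensions by reflection is a standard device, familiar from the theory of Woodin's stationary tower \cite{La}. It is also well known that ranges of large cardinal embeddings witness instances of Chang's conjecture; see \cite{LMS}. The closest earlier work we know is that of Fernandes \cite{Fe}. He uses an extendible cardinal and forcing to get such instances with a fixed bound on the number of colors, and combines them to make singular cardinals J\'{o}nsson. Here we have to control the order type of the substructure at each of its cardinals, and not only its size. The main step is Lemma \ref{end-extension}, which appends a whole interval of true cardinals to a substructure while leaving its lower part untouched.

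Throughout, inner models satisfy $\ZFC$, and Replacement holds for formulas that mention the classes under discussion.

\section{Forcing axioms}

One motivation for Question \ref{question} is the following conjecture, recorded in \cite[Conjecture 1]{Vi}.

\begin{con}[Caicedo, Veli\v{c}kovi\'{c}]\label{CV}
Two models $W\subseteq V$ of $\MM$ that have the same cardinals contain the same $\omega_1$-sequences of ordinals.
\end{con}

We do not decide the conjecture. Theorem \ref{A} does show that its hypothesis cannot be restricted to successor cardinals, even for models with the same theory.

\begin{cor}
Assume the hypotheses of Theorem \ref{A}. In a forcing extension, $V_\Omega$ has an elementarily equivalent inner model $M$ such that both satisfy $\MM$, $M$ is correct at every successor cardinal below $\Omega$, and ${}^\omega\Omega\nsubseteq M$.
\end{cor}

\begin{proof}
There is a supercompact cardinal below $\kappa_0$, so $\MM$ can be forced by a poset of size less than $\kappa_0$ \cite{FMS}. Such a poset preserves the large cardinal properties of $\kappa_0$, $\kappa_1$ and $\Omega$. Work in the extension and let $j:M\rightarrow V_\Omega$ be given by Theorem \ref{A}. Both models satisfy $\MM$.

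By Corollary \ref{must fail} below, $M$ is incorrect at some strong limit cardinal $\lambda>\kappa_0$ of countable cofinality. As $j(\kappa_0)=\kappa_0$, the cardinal $\kappa_0$ is strongly compact in $M$. Hence $(\lambda^\omega)^M\leq(\lambda^+)^M<\lambda^+$ by Lemma \ref{Solovay}. Since $\lambda^\omega>\lambda$, we get ${}^\omega\lambda\nsubseteq M$.
\end{proof}

\section{Singular cardinal combinatorics}

In this section we state the published results we rely on, and we prove the negative half of Theorem \ref{C}.

\paragraph{Cardinal arithmetic.} Solovay \cite{So} proved that $\SCH$ holds above a strongly compact cardinal. We need it in the following form; see \cite[Theorems 5.22 and 20.8]{Je}.

\begin{lem}\label{Solovay}
If $\kappa$ is strongly compact, then $\eta^\delta\leq 2^\delta\cdot\eta^+$ for all infinite cardinals $\eta$ and all cardinals $\delta\geq\kappa$.
\end{lem}

\paragraph{J\'{o}nsson cardinals and good scales.} A cardinal $\theta$ is \emph{J\'{o}nsson} if every structure of size $\theta$ in a countable language has a proper elementary substructure of size $\theta$.

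\begin{lem}[\cite{Tr}, Lemma 1 and Theorem 2]\label{Jonsson}
Let $\theta$ be an uncountable cardinal.
\begin{enumerate}
\item If there is $Y\prec V_{\theta+\omega}$ with $\theta\in Y$, $|Y\cap\theta|=\theta$ and $\theta\nsubseteq Y$, then $\theta$ is J\'{o}nsson.
\item If $\theta$ is the successor of a regular cardinal, then $\theta$ is not J\'{o}nsson.
\end{enumerate}
\end{lem}

Let $\lambda$ be a singular cardinal of countable cofinality. A \emph{scale at} $\lambda$ is a sequence $\langle f_\alpha\rangle_{\alpha<\lambda^+}$ that is increasing and cofinal, modulo finite sets, in the product of an increasing $\omega$-sequence of regular cardinals with supremum $\lambda$. It is \emph{good} if every $\beta<\lambda^+$ of uncountable cofinality has a cofinal subset on which $\alpha\mapsto f_\alpha(n)$ is strictly increasing for all large $n$. We use this notion only through the next lemma.

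\begin{lem}\label{scales}
Let $\lambda$ be a singular cardinal of countable cofinality.
\begin{enumerate}
\item If $\lambda$ is inaccessible in an inner model that is correct at $\lambda$, then there is a good scale at $\lambda$.
\item If $\lambda^+$ is J\'{o}nsson, then there is a good scale at $\lambda$.
\item If there is a strongly compact cardinal below $\lambda$, then there is no good scale at $\lambda$.
\end{enumerate}
\end{lem}

In (1), $\Box_{\lambda,\omega}$ holds by \cite{MS}, and this gives a good scale by \cite[Theorem 3.1]{CFM}. Item (2) is due to Shelah; see \cite[Corollary 5.9 and Theorem 4.78]{Ei}. For (3), even with $\omega_1$-strong compactness, see \cite[Theorem 4.1]{BM}.

\paragraph{Closure points.} A \emph{closure point} of $j$ is a cardinal $\lambda$ with $j[\lambda]\subseteq\lambda$. Goldberg and Thei proved the following for cardinal preserving $j$. Their dichotomy survives when correctness is assumed at $\lambda$ alone.

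\begin{prop}\label{closure}
Let $j:M\rightarrow V$ be a nontrivial elementary embedding, and let $\lambda>\crit(j)$ be a strong limit closure point of $j$ of countable cofinality. If $M$ is correct at $\lambda$, then there is a good scale at $\lambda$.
\end{prop}

\begin{proof}
If $\lambda$ is regular in $M$, it is inaccessible there, and Lemma \ref{scales}(1) applies. So assume $\tau=\cof^M(\lambda)<\lambda$. By Lemma \ref{scales}(2), it is enough to show that $\lambda^+$ is J\'{o}nsson. Put $a=\sup j[\tau]$ and
\[
Y=\{j(f)(a): f\in M\text{ is a function on }\tau+1\}.
\]
Since $M$ satisfies choice, $\ran(j)\subseteq Y\prec V$. Let $c\in M$ be a continuous increasing function on $\tau+1$ with $c(\tau)=\lambda$. Then $j(c)(a)=\sup j[\lambda]=\lambda$, so $\lambda$ and $\lambda^+$ are in $Y$.

Given $\alpha\in[\lambda,\lambda^+)$, correctness provides a wellorder $R\in M$ of $\lambda$ of type $\alpha$. The restriction of $j(R)$ to $\lambda$ is in $Y$, and $j$ embeds $R$ into it. Its order type is thus a member of $Y\cap[\alpha,\lambda^+)$. Hence $|Y\cap\lambda^+|=\lambda^+$. By Lemma \ref{Jonsson}(1), it remains to check that $\lambda\nsubseteq Y$.

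Suppose $\lambda\subseteq Y$. Working in $M$, let $\eta=2^{\max(\tau,\crit(j))}$ and $\theta=\eta^{++}$, so that $\theta^\tau=\theta$. As $\lambda$ is a strong limit closure point, $j(\theta)<\lambda$. Thus every ordinal below $j(\theta)$ is $j(f)(a)$ for some $f:\tau+1\rightarrow\theta$ in $M$, and $|j(\theta)|\leq|\theta|$. But $j(\theta)=j(\eta)^{++}$ is a cardinal, so $j(\theta)=\theta$. Now $\ran(j)$ contains $\theta$, and it meets $\theta$ in a set of size $\theta$ that omits $\crit(j)$. So the double successor $\theta$ is J\'{o}nsson, contrary to Lemma \ref{Jonsson}.
\end{proof}

\begin{cor}\label{must fail}
Suppose there is a strongly compact cardinal and $j:M\rightarrow V$ is a nontrivial elementary embedding. Then there is a club class of strong limit cardinals such that $M$ is incorrect at each of its members of countable cofinality.
\end{cor}

\begin{proof}
Take the strong limit closure points of $j$ above both $\crit(j)$ and the strongly compact cardinal. Apply Proposition \ref{closure} and Lemma \ref{scales}(3).
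\end{proof}

\section{Hulls}\label{hulls}

From now on $\Omega$ is supercompact, $K$ is a nonempty finite set of extendible cardinals below $\Omega$, and $\chi=2^{\max K}$. For each $\kappa\in K$ fix an elementary embedding
\[
e_\kappa:V_{\Omega+\omega}\rightarrow V_{e_\kappa(\Omega)+\omega},\qquad \crit(e_\kappa)=\kappa,\qquad e_\kappa(\kappa)>\Omega+\omega.
\]

Correctness of the transitive collapse of a structure can be read off from the structure itself.

\begin{defin}
Let $X$ be a set and $\theta$ an infinite cardinal. A \emph{copy of $\theta$ in $X$} is a cardinal $\theta^*\in X$ such that $\ot(X\cap\theta^*)=\theta$ and $\ot(X\cap(\theta^*)^+)=\theta^+$.
\end{defin}

If $X\prec V_\Omega$ contains a copy of $\theta$, then the collapsing map sends $\theta^*$ to $\theta$ and $(\theta^*)^+$ to $\theta^+$. So the collapse of $X$ computes $\theta^+$ correctly.

The range of $e_\kappa$ contains a copy of every infinite cardinal below $\Omega$. We want to attach a given small structure $A\subseteq V_\Omega$ underneath this range without generating new elements of $V_\Omega$. Only $2^\kappa$ operations can generate such elements, so we close $A$ under them in advance.

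\paragraph{Closed sets.} Given a family $\mathcal G$ of functions from $V_\Omega$ to $V_\Omega$, call $A\subseteq V_\Omega$ \emph{$\mathcal G$-closed} if it is nonempty and closed under ordered pairs and under all members of $\mathcal G$. Finite sequences from $\mathcal G$ lie in $V_{\Omega+\omega}$, and hence in $V_{e_\kappa(\kappa)}$.

\begin{lem}\label{algebra}
There is a nonempty family $\mathcal G$ of at most $\chi$ functions from $V_\Omega$ to $V_\Omega$ such that every $\mathcal G$-closed set $A$ has the following properties.
\begin{enumerate}
\item $K\subseteq A\prec V_\Omega$.
\item Suppose $\kappa\in K$, $f:V_\kappa\times V_\kappa\rightarrow V_\kappa$, $s\in\mathcal G^{<\omega}$ and $a\in A$. If $e_\kappa(f)(s,a)\in V_\Omega$, then $e_\kappa(f)(s,a)\in A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal G_0$ consist of the constant functions with values in $K$ and a countable set of Skolem functions for $V_\Omega$, made unary by pairing. To get $\mathcal G_{n+1}$, add to $\mathcal G_n$ one function for each $\kappa\in K$, each $f:V_\kappa\times V_\kappa\rightarrow V_\kappa$ and each $s\in\mathcal G_n^{<\omega}$. This function sends $a$ to $e_\kappa(f)(s,a)$ if that set is in $V_\Omega$, and to $\emptyset$ otherwise. Each $\mathcal G_n$ has size at most $\chi$, and $\mathcal G=\bigcup_{n<\omega}\mathcal G_n$ works.
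\end{proof}

Fix such a $\mathcal G$. Note that in (2) the members of $\mathcal G$ themselves occur as parameters. This is what will allow us to repeat the construction.

\paragraph{The hull.} For the rest of this section fix $\kappa\in K$, cardinals $\mu$ and $\nu$ with $\chi\leq\mu<\nu<\Omega$, and a $\mathcal G$-closed set $A$ with $|A|\leq\mu$. Write $e=e_\kappa$. Choose $D\prec V_{\Omega+\omega}$ of size $\nu$ with $\nu\cup\{\nu,\Omega\}\subseteq D$, and let
\[
Y=\{e(f)(s,a): f\in D\text{ is a function on }V_\kappa\times V_\kappa,\ s\in\mathcal G^{<\omega},\ a\in A\}.
\]

\begin{lem}\label{hull}
$Y$ is an elementary substructure of $V_{e(\Omega)+\omega}$ of size $\nu$. It includes $A\cup\mathcal G\cup e[D]\cup\{\Omega\}$, and $Y\cap V_\Omega=A$.
\end{lem}

\begin{proof}
Projections and constant functions show that $A\cup\mathcal G\cup e[D]\subseteq Y$. Clearly $|Y|=\nu$.

We verify the Tarski--Vaught criterion. By concatenating sequences and pairing elements of $A$, every finite tuple from $Y$ can be written as a single $e(f)(s,a)$. Suppose $V_{e(\Omega)+\omega}\vDash\varphi(y,e(f)(s,a))$ for some $y$, say $y\in V_{e(\Omega)+n}$. Then $V_{\Omega+\omega}$ contains a function $g:V_\kappa\times V_\kappa\rightarrow V_{\Omega+n}$ for which it satisfies
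\[
\forall u\in V_\kappa\times V_\kappa\ \bigl(\exists z\in V_{\Omega+n}\ \varphi(z,f(u))\rightarrow\varphi(g(u),f(u))\bigr).
\]
Since $D\prec V_{\Omega+\omega}$, we may take $g\in D$. Then $e(g)(s,a)$ is a witness in $Y$. This proves elementarity. The domain of a member of $\mathcal G$ is $V_\Omega$, so $\Omega\in Y$.

Finally, suppose $x=e(f)(s,a)$ is in $Y\cap V_\Omega$. As $x\in V_{e(\kappa)}$, we can replace the values of $f$ outside $V_\kappa$ by $\emptyset$ without changing $x$. Lemma \ref{algebra}(2) then gives $x\in A$.
\end{proof}

\begin{lem}\label{order types}
Let $\theta$ be a cardinal with $\mu\leq\theta<\nu$.
\begin{enumerate}
\item If $\cof(\theta)\neq\kappa$, then $\ot(Y\cap e(\theta)^+)=\theta^+$.
\item If $\theta>\mu$ and $\theta$ is not the successor of a cardinal of cofinality $\kappa$, then there is a copy $\theta^*\leq e(\theta)$ of $\theta$ in $Y$.
\end{enumerate}
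\end{lem}

\begin{proof}
The target of $e$ is a rank initial segment of $V$. So $e(\theta)$ is a cardinal and $e(\theta^+)=e(\theta)^+$. Also $e[\nu]\subseteq Y$.

\begin{cla}\label{count}
Let $\eta\in[\mu,\nu)$ be a cardinal with $\cof(\eta)\neq\kappa$. Then $e[\eta]$ is cofinal in $Y\cap e(\eta)$, and $|Y\cap e(\eta)|=\eta$.
\end{cla}

\begin{proof}[Proof of claim]
Let $\alpha=e(f)(s,a)$ be in $Y\cap e(\eta)$. Changing $f$ if necessary, and no longer requiring $f\in D$, we may assume that it takes values in $\eta$. If $\cof(\eta)>\kappa$, then $f$ is bounded in $\eta$, because $|V_\kappa|=\kappa$. If $\cof(\eta)<\kappa$, then $e(\eta)=\sup e[\eta]$. In that case $\alpha<e(\beta)$ for some $\beta<\eta$, and we may assume that $f$ takes values in $\beta$. Either way $\alpha$ is represented by a bounded function, which gives the first assertion.

By Lemma \ref{Solovay}, $|\beta|^\kappa\leq 2^\kappa\cdot|\beta|^+\leq\eta$ for all infinite $\beta<\eta$. So there are at most $\eta$ bounded functions from $V_\kappa\times V_\kappa$ to $\eta$. There are at most $\mu$ pairs $(s,a)$. Thus $|Y\cap e(\eta)|\leq\eta$, and equality holds because $e[\eta]\subseteq Y$.
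\end{proof}

We also use the following remark. If $\zeta\in Y$ is an infinite cardinal and $\alpha\in Y\cap\zeta^+$, then $Y$ contains an injection from $\alpha$ to $\zeta$, so $|Y\cap\alpha|\leq|Y\cap\zeta|$. Consequently
\begin{equation}\label{upper}
\ot(Y\cap\zeta^+)\leq|Y\cap\zeta|^+.
\end{equation}

For (1), the upper bound follows from Claim \ref{count} and \eqref{upper}. The lower bound holds because $e[\theta^+]\subseteq Y\cap e(\theta)^+$.

For (2), suppose first that $\theta=\eta^+$. Then $\eta\geq\mu$, and neither $\eta$ nor $\theta$ has cofinality $\kappa$. Applying (1) to both, we see that $e(\theta)$ is a copy of $\theta$.

Now suppose $\theta$ is a limit cardinal, and put $\zeta=\sup e[\theta]$. The set $Y\cap\zeta$ is the union of its initial segments $Y\cap e(\eta)$, for successor cardinals $\eta\in(\mu,\theta)$. These have size $\eta$, so $\ot(Y\cap\zeta)=\theta$. If $\cof(\theta)\neq\kappa$, then $Y\cap e(\theta)=Y\cap\zeta$ by Claim \ref{count}, and $e(\theta)$ is a copy of $\theta$ by (1).

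If $\cof(\theta)=\kappa$, we show that the cardinal $\zeta$ is a copy of $\theta$. Let $c\in D$ be a continuous increasing cofinal map from $\kappa$ to $\theta$. Since $\kappa\in A$, we have $\zeta=e(c)(\kappa)\in Y$. By \eqref{upper}, $\ot(Y\cap\zeta^+)\leq\theta^+$. For the other inequality, let $\alpha\in[\theta,\theta^+)$. Then $\alpha\in D$, so $D$ contains a wellorder $R$ of $\theta$ of type $\alpha$. The restriction of $e(R)$ to $\zeta$ belongs to $Y$, and so does its isomorphism with an ordinal below $\zeta^+$. This isomorphism carries $e[\theta]$ onto a subset of $Y\cap\zeta^+$ of order type $\alpha$. Hence $\ot(Y\cap\zeta^+)=\theta^+$.
\end{proof}

\section{The main result}

\paragraph{End-extensions.} The copies just found lie above $\Omega$. We now use the supercompactness of $\Omega$ to reflect them into $V_\Omega$. Since $\mathcal G\subseteq Y$, the reflected structure is again $\mathcal G$-closed.

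\begin{lem}\label{end-extension}
Let $\kappa\in K$, and let $\mu$ and $\nu$ be cardinals with $\chi\leq\mu<\nu<\Omega$. Suppose $\sigma<\Omega$, and $A\subseteq V_\sigma$ is $\mathcal G$-closed with $|A|\leq\mu$. Then there is a $\mathcal G$-closed set $A'$ such that:
\begin{enumerate}
\item $|A'|=\nu$ and $A'\cap V_\sigma=A$.
\item Every cardinal $\theta\in(\mu,\nu)$ that is not the successor of a cardinal of cofinality $\kappa$ has a copy in $A'$.
\item If $\cof(\mu)\neq\kappa$, then there is a cardinal $\mu^*\in A'$ with $\ot(A'\cap(\mu^*)^+)=\mu^+$ and $\cof(\mu^*)\notin[\kappa,\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e$, $D$ and $Y$ be as in Section \ref{hulls}. Let $\rho$ be the image under $e$ of the least inaccessible cardinal above $\nu$. Then $\rho\in Y$, both $\rho$ and $e(\Omega)$ are inaccessible, and $\Omega<e(\nu)<\rho<e(\Omega)$.

\begin{cla}
$Y$ contains a transitive set $Q$ with ${}^\Omega Q\subseteq Q$ and an elementary embedding $\ell:H(\Omega^+)\rightarrow Q$ such that $\crit(\ell)=\Omega$ and $V_\rho\subseteq\ell(V_\Omega)$.
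\end{cla}

\begin{proof}[Proof of claim]
Take the ultrapower embedding of a normal fine measure on $P_\Omega(\rho)$. Let $\ell$ be its restriction to $H(\Omega^+)$, and let $Q$ be its value at $H(\Omega^+)$. The ultrapower is closed under $\rho$-sequences and $\ell(\Omega)>\rho$, so this pair has the stated properties. As $Q$ is transitive of size at most $2^\rho$, the pair belongs to $V_{e(\Omega)}$. For members of $V_{e(\Omega)}$, these properties are absolute to $V_{e(\Omega)+\omega}$. The parameters $\Omega$, $\rho$ and $e(\Omega)$ are in $Y$, so by elementarity some such pair is in $Y$.
\end{proof}

Let $B=Y\cap\ell(V_\Omega)$. Then $B\cap V_\rho=Y\cap V_\rho$. In particular $B\cap V_\sigma=A$, and $|B|=\nu$ because $e[\nu]\subseteq B$. By the closure of $Q$, both $B$ and a bijection between $B$ and $\nu$ belong to $Q$.

The family $\mathcal G$ is in $H(\Omega^+)$ and has size less than $\Omega$, so $\ell(\mathcal G)=\ell[\mathcal G]$. If $g\in\mathcal G$, then $\ell(g)\in Y$, since $g$ and $\ell$ are in $Y$. Hence $B$ is closed under every member of $\ell(\mathcal G)$. It is also closed under ordered pairs.

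By Lemma \ref{order types}, $B$ satisfies (2) with copies below $\rho$. It satisfies (3) with $\mu^*=e(\mu)$. Indeed, $\cof(e(\mu))=e(\cof(\mu))$, and no ordinal in the range of $e$ lies in $[\kappa,\Omega)$. Since $V_\rho\subseteq Q$, cardinals and cofinalities below $\rho$ are the same in $Q$ as in $V$. Therefore
\[
Q\vDash\text{some $\ell(\mathcal G)$-closed subset of $\ell(V_\Omega)$ satisfies (1), (2) and (3).}
\]
The remaining parameters of this statement are $A$, $\sigma$, $\kappa$, $\mu$ and $\nu$. They lie in $V_\Omega$, so $\ell$ fixes them. By elementarity, some $\mathcal G$-closed $A'\subseteq V_\Omega$ satisfies (1), (2) and (3) in $H(\Omega^+)$, and hence in $V$.
\end{proof}

\paragraph{Embeddings into the universe.} Iterating Lemma \ref{end-extension} gives a result from which all three theorems of the Introduction follow.

\begin{teo}\label{main}
Let $\langle\mu_\xi\rangle_{\xi<\Omega}$ be a continuous increasing sequence of cardinals below $\Omega$ with $\mu_0=\beth_{\mu_0}>\max K$. Let $\langle\tau_\xi\rangle_{\xi<\Omega}$ be a sequence of members of $K$. Then there are an inner model $M$ of $V_\Omega$, a nontrivial elementary embedding $j:M\rightarrow V_\Omega$ and an ordinal $\delta$ such that, for all $\xi<\Omega$:
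\begin{enumerate}
\item $V_{\mu_0}\subseteq M$, and $j$ is the identity on $V_{\mu_0}$.
\item $M$ is correct at every cardinal $\theta\in(\mu_\xi,\mu_{\xi+1})$ that is not the successor of a cardinal of cofinality $\tau_\xi$.
\item $\delta$ is measurable in $M$, and $\mu_0<\delta<(2^\delta)^M<\mu_0^+$.
\item If $\cof(\mu_\xi)\neq\tau_\xi$, then $\mu_\xi^+=(\eta^+)^M$ for some $M$-cardinal $\eta$ with $\cof^M(\eta)\neq\delta$.
\end{enumerate}
\end{teo}

\begin{proof}
Pick a measurable cardinal $\delta^*\in(\mu_0,\Omega)$. We build an increasing chain of $\mathcal G$-closed sets $A_\xi$ with $|A_\xi|=\mu_\xi$, together with increasing ordinals $\sigma_\xi\in(\delta^*,\Omega)$ such that $A_\xi\subseteq V_{\sigma_\xi}$. As $\Omega$ is inaccessible, a suitable $\sigma_\xi$ can always be chosen once $A_\xi$ is defined.

Let $A_0$ be the least $\mathcal G$-closed superset of $V_{\mu_0}\cup\{\mu_0,\delta^*\}$. Let $A_{\xi+1}$ be given by Lemma \ref{end-extension}, applied with
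\[
\kappa=\tau_\xi,\qquad \mu=\mu_\xi,\qquad \nu=\mu_{\xi+1},\qquad \sigma=\sigma_\xi,\qquad A=A_\xi.
\]
At a limit $\xi$ take the union. It is $\mathcal G$-closed, and it has size $\mu_\xi$ by continuity.

Put $X=\bigcup_{\xi<\Omega}A_\xi$. Then $X$ is $\mathcal G$-closed, so $X\prec V_\Omega$. An induction on $\zeta\geq\xi$ shows that $A_\zeta\cap V_{\sigma_\xi}=A_\xi$. Hence
\begin{equation}\label{frozen}
X\cap V_{\sigma_\xi}=A_\xi\qquad\text{for all }\xi<\Omega.
\end{equation}
Each $A_{\xi+1}$ has an element of rank at least $\sigma_\xi$, so $\ot(X\cap\Omega)=\Omega$. Let $\pi:X\rightarrow M$ be the transitive collapse and let $j=\pi^{-1}$. Then $M$ is an inner model of $V_\Omega$, the map $j$ is elementary, and (1) holds.

Let $\delta=\pi(\delta^*)$. The cardinals $\mu_0<\delta^*<2^{\delta^*}$ belong to $A_0$. By \eqref{frozen}, each has exactly $\mu_0$ predecessors in $X$. This gives (3). It also gives $\delta<\delta^*=j(\delta)$, so $j$ is nontrivial.

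If $\theta^*\in A_{\xi+1}$ is a cardinal, then $(\theta^*)^+\in A_{\xi+1}$. By \eqref{frozen}, $X$ and $A_{\xi+1}$ then have the same ordinals below $(\theta^*)^+$. So copies in $A_{\xi+1}$ remain copies in $X$, which proves (2). For (4), let $\mu^*\in A_{\xi+1}$ be given by Lemma \ref{end-extension}(3), and put $\eta=\pi(\mu^*)$. For the same reason, $(\eta^+)^M=\mu_\xi^+$. As $\delta^*\in[\tau_\xi,\sigma_\xi)$, we have $\cof(\mu^*)\neq\delta^*$, that is, $\cof^M(\eta)\neq\delta$.
\end{proof}

Observe that by (1), $M$ is correct at every infinite cardinal below $\mu_0$.

\begin{proof}[Proof of Theorem \ref{B}]
Take $K=\{\kappa\}$, and let $\langle\mu_\xi\rangle_{\xi<\Omega}$ enumerate the fixed points of the beth function that lie in $C$ above $\kappa$. Apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The extendible cardinal is strongly compact in $V_\Omega$. So (1) implies (2), by Corollary \ref{must fail} applied in $V_\Omega$. For the converse, apply Theorem \ref{B} to a club disjoint from $S$, noting that no member of $S$ is a successor cardinal.
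\end{proof}

\paragraph{All successor cardinals.} With a single extendible cardinal $\kappa$, the construction gives no control at $\eta^+$ when $\cof(\eta)=\kappa$. With two, we can use short intervals and choose on each one the extendible cardinal that avoids this case.

\begin{proof}[Proof of Theorem \ref{A}]
Take $K=\{\kappa_0,\kappa_1\}$, and fix $\mu_0=\beth_{\mu_0}\in(\kappa_1,\Omega)$. Since $\mu_0=\aleph_{\mu_0}$ and $\kappa_0\cdot\mu_0=\mu_0$, we may set
\[
\mu_\xi=\aleph_{\kappa_0\cdot(\mu_0+\xi)}\qquad(\xi<\Omega).
\]
Let $\tau_\xi$ be a member of $K$ different from $\cof(\mu_\xi)$. A cardinal in $(\mu_\xi,\mu_{\xi+1})$ is either a successor cardinal above $\kappa_1$ or a limit cardinal of cofinality less than $\kappa_0$. Thus no cardinal in $[\mu_\xi,\mu_{\xi+1})$ has cofinality $\tau_\xi$.

Let $M$, $j$ and $\delta$ be given by Theorem \ref{main}. Then $M$ is correct at every infinite cardinal below $\Omega$ other than the $\mu_\xi$, and each $\mu_\xi^+$ is a successor cardinal in $M$. So $M$ and $j$ are as required.

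To obtain $N$ we use the familiar shift of an iterated ultrapower. Working in $M$, fix a normal measure $U$ on $\delta$, with ultrapower embedding $j_U:M\rightarrow M_1$. Let $i:M\rightarrow N$ be the $\omega$-th iterated ultrapower by $U$. The $\omega$-th iterate of $M_1$ by $j_U(U)$ is again $N$. Hence $k=j_U\restriction N$ is an elementary embedding of $N$ into itself, with critical point $\delta>\kappa_1$.

It remains to prove that $i$ fixes every cardinal of $V_\Omega$ other than the $\mu_\xi$. Properties (1) and (2) then pass from $M$ to $N$ by elementarity. Cardinals below $\mu_0$ are fixed because $\crit(i)=\delta$.

\begin{cla}
In $M$, if $\eta\geq 2^\delta$ is a cardinal with $\cof(\eta)\neq\delta$, then $i(\eta^+)=\eta^+$.
\end{cla}

\begin{proof}[Proof of claim]
Work in $M$, where $\kappa_0<\delta$ is strongly compact since $j(\kappa_0)=\kappa_0$. Every ordinal below $i(\eta)$ is the value of $i(f)$ at the first $n$ critical points of the iteration, for some $n<\omega$ and $f:\delta^n\rightarrow\eta$. As in Claim \ref{count}, $f$ may be taken bounded in $\eta$, and by Lemma \ref{Solovay} there are at most $\eta$ bounded functions. So $i(\eta)<\eta^+$, and $i(\eta^+)=(i(\eta)^+)^N\leq\eta^+$.
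\end{proof}

Let $\theta\in(\mu_\xi,\mu_{\xi+1})$ be a successor cardinal, and write $\theta=(\eta^+)^M$ with $\eta$ a cardinal of $M$. Then $\eta\geq(2^\delta)^M$, because $\theta\geq\mu_0^+$. If $\theta=\mu_\xi^+$, then $\cof^M(\eta)\neq\delta$ by Theorem \ref{main}(4). Otherwise $\eta$ is, in $M$ as in $V$, the $\alpha$-th successor of $\mu_\xi^+$ for some $\alpha<\kappa_0$. In $M$ it is therefore regular and above $\delta$, or of cofinality less than $\kappa_0$. In every case the claim gives $i(\theta)=\theta$.

Finally, a limit cardinal in $(\mu_\xi,\mu_{\xi+1})$ has $M$-cofinality less than $\kappa_0$, so $i$ is continuous at it. It is a limit of fixed points of $i$, and hence it is fixed as well.
\end{proof}

\end{document}
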